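\documentclass[12pt,letterpaper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Log-concavity of the independent set sequence\\ of the random bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $i_t(G)$ count the independent sets of size $t$ in a graph $G$. Galvin showed that for the random equibipartite graph $G(n,n,p)$ with $p=\tilde{\Omega}(n^{-1/2})$ the sequence $(i_t)$ is almost surely log-concave beyond an initial segment, and conjectured that the whole sequence is almost surely log-concave for every $p$. We prove this whenever $np\to\infty$, however slowly, and also when $np$ is at most a small constant.

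We also show that the conjecture is false in general: if $np\to d$ with $e<d<\infty$, then log-concavity fails with probability bounded away from zero. So above average degree $e$, the sequence is almost surely log-concave exactly when the average degree tends to infinity.
\end{abstract}

\section{Introduction}

For a graph $G$, let $i_t(G)$ be the number of independent sets of size $t$, and let $\alpha(G)$ be the largest $t$ with $i_t(G)>0$. The {\em independent set sequence} $(i_t)_{t=0}^{\alpha}$ is {\em log-concave at $t$} if $i_t^2\geq i_{t-1}i_{t+1}$. It is {\em log-concave} if this holds for all $0<t<\alpha$, and in that case it is unimodal.

Alavi, Erd\H{o}s, Malde and Schwenk \cite{AEMS} showed that these sequences can rise and fall in any prescribed pattern, and asked whether forests are better behaved. Unimodality for all large forests was recently proved in \cite{Fang}. Levit and Mandrescu \cite{LM} conjectured unimodality for all bipartite graphs, but Bhattacharyya and Kahn \cite{BK} found a counterexample.

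Our subject is the typical bipartite graph. The random graph $G(n,n,p)$ has classes $L$ and $R$ of size $n$, and each pair in $L\times R$ is an edge independently with probability $p$. ``Almost surely'' means with probability tending to $1$. Galvin \cite[Theorem 1.2]{Galvin} proved that for fixed $p$ the sequence is almost surely unimodal. He also proved that there are constants $C,D$ such that, if $p\geq Dn^{-1/2}\log^{1/2}n$, then almost surely the part of the sequence with $t\geq (C\log n)/p$ is log-concave. He proposed the following.

\begin{conj}[\cite{Galvin}] \label{conj}
Whatever the function $p=p(n)$, the independent set sequence of $G(n,n,p)$ is almost surely log-concave, and so unimodal.
\end{conj}

For sparser graphs, partial monotonicity results appear in \cite{Galvin2} and, for related models, in work of Heilman \cite{Heilman}. We know of no later progress on log-concavity for $G(n,n,p)$. (The second problem of \cite{Galvin}, on graphs of given minimum degree, has been settled; see \cite{CR,Chase}.) Our first result removes the initial segment and lowers the degree from about $\sqrt n$ to any function tending to infinity.

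\begin{thm} \label{thm-yes}
The entire independent set sequence of $G(n,n,p)$ is almost surely log-concave in each of the following cases.
\begin{enumerate}
\item $np\to\infty$.
\item $np\leq d_0$, where $d_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

Our second result shows that the first part is best possible, and disproves Conjecture \ref{conj}.

\begin{thm} \label{thm-no}
Suppose that $np\to d$ with $e<d<\infty$. For all large $n$, the probability that the independent set sequence of $G(n,n,p)$ is not log-concave is at least a positive constant.
\end{thm}

Passing to subsequences, we obtain a dichotomy.

\begin{cor}
If $\liminf np>e$, then the independent set sequence of $G(n,n,p)$ is almost surely log-concave if and only if $np\to\infty$.
\end{cor}

Both theorems reflect a competition between independent sets that favor $L$ and those that favor $R$. These two phases separate at $t\approx 2/p$, where log-concavity survives only because of a numerical inequality. Further on, the phases may exchange dominance, and at bounded degree they can do so abruptly enough to destroy log-concavity. For small $t$ we need the following inequality, in which $0^0=1$.

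\begin{thm} \label{thm-dense}
For $0\leq q\leq1$ let $b_t=\sum_{k+l=t}q^{kl}/(k!\,l!)$. Then $b_t^2\geq\left(1+\frac1{250t}\right)b_{t-1}b_{t+1}$ for all $t\geq1$.
\end{thm}

We prove Theorems \ref{thm-dense}, \ref{thm-yes} and \ref{thm-no} in Sections \ref{sec-dense}, \ref{sec-yes} and \ref{sec-no}. Several of the tools are borrowed. They include the Hubbard--Stratonovich transform, duplicate variables \cite{Ginibre}, the telescoping recursion of Weitz \cite{Weitz}, the swapping of configurations in disagreement percolation \cite{vdB}, and the use of independent vertices to pass from a central to a local limit theorem, as in \cite{JPSS}. Theorem \ref{thm-no} uses the Karp--Sipser core \cite{KS} and the matching formula of \cite{BLS}. A related two-phase phenomenon for $d>e$, concerning the kernel of a sparse random matrix, was found in \cite{parity}.

Two parts of Conjecture \ref{conj} remain open.

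\begin{question}
Is the sequence almost surely log-concave when $d_0<np\leq e$? Is it almost surely unimodal whenever $np$ is bounded?
\end{question}

\section{Proof of Theorem \ref{thm-dense}} \label{sec-dense}

We begin with a variance bound that will be used again in Section \ref{sec-yes}.

\begin{lemma} \label{lem-var}
Let $D$ have density proportional to $(S^2-D^2)^{-1/2}e^{-\kappa D^2/4}w(|D|)$ on $(-S,S)$, where $\kappa>0$ and $w$ is non-increasing. Then $W=\E D^2/2$ satisfies
$$
W\leq S^2/4 \qquad\mbox{and}\qquad \kappa W\leq\min\{1.22,\ 1+4/(\kappa S^2)\}.
$$
In particular, if $y$ has density proportional to $y^{-1/2}e^{-U(y)}$ on an interval $(0,y_0)$ and $U''\geq\kappa$, then $\Var y\leq1.22/\kappa$.
\end{lemma}

\begin{proof}
Non-increasing weights can only decrease $W$. This gives the first bound, and lets us take $w=1$. Put $z=\kappa S^2/8$ and $D=S\cos\omega$. Then $\kappa W=k(z):=2z(1-A(z))$, where $A=I_1/I_0$ is a ratio of modified Bessel functions. The function $A$ is strictly increasing and satisfies $A'=1-A/z-A^2$, so
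$$
k'=2-k(1+A)=2-2k+k^2/(2z).
$$
At a critical point $k''=-kA'<0$. Since $0.6418<A(1.7)<0.6419$, we have $k'(1.7)>0$ and $k(1.7)<1.22$. So $k$ increases on $(0,1.7]$. Beyond $1.7$ we have $k'<0$ whenever $k\geq1.22$. Hence $k\leq1.22$ everywhere, which also gives $k\leq1+1/(2z)$ for $z\leq25/11$. At a point $z\geq 25/11$ with $k=1+1/(2z)$ we would have $k'=(k^2-2)/(2z)<-1/(2z^2)$, so this bound persists.

For the last assertion, take an independent copy $y'$, condition on $S=y+y'$, and put $D=y-y'$.
\end{proof}

Let $a_t=t!\,b_t$ and $r_t=a_{t-1}a_{t+1}/a_t^2$, so that $b_t^2/(b_{t-1}b_{t+1})=(1+1/t)/r_t$. We have $r_1=(1+q)/2\leq1$ and $r_2=(1+3q^2)/(1+q)^2\leq1$, so assume $t\geq3$.

Suppose first that $q\leq1/e$, and write $a_t=2(1+\eps_t)$. Thus $\eps_2=q$, $\eps_3=3q^2$, $\eps_4=4q^3+3q^4$ and $\eps_5=5q^4+10q^6$. From $a_{t+1}=\sum_{k+l=t}\binom tk q^{kl}(q^k+q^l)$ and $\eps_t\geq tq^{t-1}$ we get
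$$
\eps_{t+1}\leq q^t+(q+q^{t-1})\eps_t\leq0.63\,\eps_t .
$$
So $r_t\leq1+\max\{0,\eps_{t-1}-\eps_t\}$. The maximum is at most $1/12$, $0.21$ and $0.17$ for $t=3,4,5$, and at most $0.12\cdot0.63^{t-6}$ for $t\geq6$. Hence $r_t\leq1+0.85/t$, which suffices.

\medskip

By continuity it remains to treat $q=e^{-2J}$ with $0<J\leq1/2$. If $x$ is a centered Gaussian of variance $J$, then $a_t=e^{-Jt^2/2}\,\E(2\cosh x)^t$, and this defines $a_t$ for real $t\geq0$. Put $y=\log\cosh x$ and $\tau=t+1/2$. Then $(\log a_t)''=\Var y-J$, where $y$ now has density proportional to
$$
y^{-1/2}e^{\tau y-U(y)},\qquad U(y)=\frac{x^2}{2J}+\frac12\log\frac{\sinh y}{y}.
$$
We will show that
\begin{equation} \label{var-goal}
\Var y-J\leq0.98/\tau .
\end{equation}
For $t\geq3$ this gives $\log r_t\leq0.98\int_{-1}^1\frac{1-|s|}{\tau+s}\,ds\leq0.995/\tau$. Since $\log(1+1/t)\geq1/\tau$, the theorem follows.

We have $U'=\varphi/J+{\cal L}/2$, where $\varphi(y)=x\coth x$ and ${\cal L}(y)=\coth y-1/y$. Here ${\cal L}\leq\min\{y/3,1\}$ and ${\cal L}'\geq1/(3+y^2)\geq1/3-y/10$. With $u=\tanh^2x=1-e^{-2y}$,
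$$
\varphi'=\sum_{j\geq0}\frac{2u^j}{(2j+1)(2j+3)},\qquad
\varphi''=2(1-u)\sum_{j\geq0}\frac{2(j+1)u^j}{(2j+3)(2j+5)} .
$$
The last coefficients decrease, so $\varphi''$ decreases from $4/15$. Thus $\varphi'$ is concave and increases from $2/3$ to $1$. Also $\varphi(y)-y$ decreases to $\log2$. It follows that $c=c(S):=(\varphi(S)-1)/S$ is concave, with
$$
\max\{2/3,\ 1-0.307/S\}\leq c\leq\min\{1,\ 2/3+2S/15\}.
$$
Direct evaluation gives $c(1)>0.7824$ and $c(2)>0.8567$.

Take an independent copy $y'$ of $y$, and put $S=y+y'$, $D=y-y'$ and $W=\E(D^2/2\mid S)$. By concavity, the average of $\varphi'$ between $y$ and $y'$ is at least $c$. So Lemma \ref{lem-var} applies with $\kappa=c/J$, and also with $\kappa=c/J+\ell$, where $\ell=1/6-S/40$. We claim that
\begin{equation} \label{W-bound}
W-J\leq g(S):=0.98J/Q,\qquad\mbox{where } Q=1+S/2+5J/4 .
\end{equation}
We may assume that $J<S^2/4$. For $S\geq3.6$ we have
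$$
(W/J-1)Q\leq\left(\frac{1-c}{c}+\frac{2}{c^2S^2}\right)Q\leq\left(\frac{0.336}{S}+\frac{2.4}{S^2}\right)\left(1.625+\frac S2\right)<0.96 .
$$
For $S\leq3.6$ it is enough that $c+\ell J\geq1.22Q/(Q+0.98)$. By the AM--GM inequality, the right side is at most each of the three linear functions in the table below. The left side is concave in each of $S$ and $J$, so on each rectangle it is enough to compare values at the four corners. The values are rounded in the unfavorable direction.
\begin{center} \small
\begin{tabular}{llll}
range of $(S,J)$ & linear function & its corner values & values of $c+\ell J$\\ \hline
$[0,1]\times[0,\frac14]$ & $.41+.22Q$ & $.630,\ .740,\ .699,\ .809$ & $.666,\ .782,\ .708,\ .817$\\
$[1,2]\times[0,\frac12]$ & $.56+.13Q$ & $.755,\ .820,\ .837,\ .902$ & $.782,\ .856,\ .853,\ .915$\\
$[2,3.6]\times[0,\frac12]$ & $.711+.07Q$ & $.851,\ .907,\ .895,\ .951$ & $.856,\ .914,\ .915,\ .953$
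\end{tabular}
\end{center}
This proves (\ref{W-bound}).

The density of $S$ is proportional to $e^{\tau S}\int_0^{\pi/2} e^{-U(S\cos^2\omega)-U(S\sin^2\omega)}d\omega$. Its logarithmic derivative is $\tau-\Lambda$, where $\Lambda=\E(yU'(y)+y'U'(y')\mid S)/S$. Using $\varphi(y)\leq1+cy$ for $y\leq S$, and then $W\leq S^2/4$ and $W\leq1.22J/c$, we find
\begin{align*}
\Lambda&\leq\frac{1+c(S/2+W/S)}{J}+\min\left\{\frac S8,\frac12\right\}
\leq\frac{1+S/2}{J}+\frac{(3c-2)W}{JS}+\min\left\{\frac S8,\frac12\right\}\\
&\leq\frac{1+S/2}{J}+\min\left\{0.732,\frac{1.22}S\right\}+\min\left\{\frac S8,\frac12\right\}\leq\frac QJ-\frac1{2+S}.
\end{align*}
Also $-g'\leq g/(2+S)$. Integration by parts, in which the boundary term at $0$ has the favorable sign, gives $\tau\E g\leq\E(g\Lambda-g')\leq0.98$. Since $\Var y=\E W$, we obtain (\ref{var-goal}).

\section{Proof of Theorem \ref{thm-yes}} \label{sec-yes}

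Write $G$ for $G(n,n,p)$, and put $q=1-p$, $d=np$ and $N=1/p$. Let $i_{k,l}$ count the independent sets with $k$ vertices in $L$ and $l$ in $R$, and let $\Gamma(B)$ be the neighborhood of $B$. A vertex is {\em free} for $I$ if it lies outside $I\cup\Gamma(I)$. We treat small, intermediate and large $t$ in turn.

\begin{lemma} \label{lem-small}
For any $p$, almost surely the sequence is log-concave at every $t\leq n^{1/10}$.
\end{lemma}

\begin{proof}
Consider $t\leq2n^{1/10}$, and call $l\leq 2n^{1/10}$ {\em small} if $q^l\geq n^{-1/10}$. By Chernoff's inequality and a union bound, almost surely every subset of a class whose size $l$ is small has $(1+O(n^{-1/3}))nq^l$ non-neighbors in the other class. So if $k+l=t$ and $\min\{k,l\}$ is small, then $i_{k,l}=(1+O(tn^{-1/3}))n^tq^{kl}/(k!\,l!)$.

For the other pairs $q^{kl}\leq n^{-t/20}$, so the corresponding terms $n^tq^{kl}/(k!\,l!)$ sum to at most $(2n^{-1/20})^tn^tb_t$. These terms bound $\E i_{k,l}$. By Markov's inequality, almost surely these pairs contribute at most $n^{-t/40}n^tb_t$ to $i_t$, for every $t$. Hence $i_t=(1+o(1/t))n^tb_t$ uniformly for $t\geq 1$, and Theorem \ref{thm-dense} applies.
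\end{proof}

If $p\geq n^{-1/11}$, then almost surely $\alpha=n$, and Lemma \ref{lem-small} together with Galvin's theorem covers every $t$. So for part 1 we may assume that
\begin{equation} \label{sparse}
N\geq n^{1/11}\qquad\mbox{and}\qquad d\to\infty .
\end{equation}

\begin{lemma} \label{lem-middle}
Assume (\ref{sparse}) and fix $K$. Almost surely the sequence is log-concave at every $t\in[n^{1/10},KN]$.
\end{lemma}

\begin{proof}
We show that $\log i_{k,l}$ is smooth on the scale $N$, and then sum over $k+l=t$.

{\em Step 1: differences of marginals.} Let $H$ be a random bipartite graph with edge probability $p$ and classes of size $n-o(n)$. Let $c=e^{-2K}/2$. With probability $1-e^{-\Omega(n)}$, every set of at most $2KN$ vertices in one class has at least $cn$ non-neighbors in the other. The quantities below are set to $0$ when this fails. They are polynomially bounded, so we may ignore events of probability $n^{-\omega(1)}$ when estimating their moments.

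For a uniform independent set of type $(k,l)$ in $H$, let $\mu_v$ be the probability that it contains $v$, and $f_v$ the probability that $v$ is free. Put $X_v=-\log(1-\mu_v)$, $Y_v=-\log f_v$ and $\bar f=n^{-1}\sum_{v\in L}f_v$. Then $\bar f\geq c/2$. If $v\in L$ has neighbors $u_1,u_2,\ldots$, and $H_i=H-\{v,u_1,\ldots,u_{i-1}\}$, then
\begin{equation} \label{recursion}
\mu_v(k,l)=\frac1d\cdot\frac kN\cdot\frac{f_v(k-1,l)}{\bar f(k-1,l)},\qquad
Y_v^H=X_v^H+\sum_iX_{u_i}^{H_i}.
\end{equation}
The same holds with the classes exchanged. Let $\nabla$ denote $N$ times a forward difference in $k$ or in $l$, and put $D_0=2d+\log^2n$. We claim that for fixed $j\geq0$ and $r\geq2$,
\begin{equation} \label{smooth}
\|\nabla^jY_v\|_r=O(1)\qquad\mbox{and}\qquad\|\nabla^jX_v\|_r=O(1/d).
\end{equation}
The norms are over the choice of $H$. The bounds are uniform when the classes have size $n-O(D_0\log n)$ and $n^{1/20}-O(\log n)\leq k,l\leq KN+O(\log n)$.

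The case $j=0$ is immediate from (\ref{recursion}). We use induction on $j$. Let $y(s)$ be the supremum of $\|\nabla^jY_v\|_r$ when the classes have size at least $n-sD_0$ and $k,l\geq n^{1/20}-s$. Suppose that $\Phi$ has bounded derivatives on a convex set. Multilinear interpolation over a cube shows that $|\nabla^j\Phi(g)|$ is at most a constant times $|\nabla^jg|$, plus products of lower differences of $g$ at nearby points. Both $dX_v$ and $d^2(X_v-\mu_v)$ are such functions of $k/N$, $Y_v(k-1,l)$ and $\bar f(k-1,l)$, and $\bar f$ is an average of terms $e^{-Y_w}$. So H\"older's inequality and the induction hypothesis give
\begin{equation} \label{chain}
d\,\|\nabla^jX_v\|_r+d^2\,\|\nabla^j(X_v-\mu_v)\|_r=O(1+y(s+1))
\end{equation}
for parameters in the range defining $y(s)$, even after deleting $D_0$ further vertices.

Now condition on $\deg v$, which we may assume is less than $D_0$. Reveal $H-v$, and then the neighbors of $v$ in random order. Given the past, $u_i$ is uniform in $R(H_i)$. The key point is that the average of $\mu_u$ over $R(H_i)$ is exactly $l/|R(H_i)|$, whose differences $\nabla^j$ are $O(1/d)$. So the conditional mean of $\nabla^jX_{u_i}^{H_i}$ has norm $O(1/d+y(s+1)/d^2)$. By Burkholder's inequality, the martingale part of the sum has norm $O(d^{-1/2}(1+y(s+1)))$. Hence
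$$
y(s)\leq O(1)+O(d^{-1/2})\,y(s+1).
$$
Iterating $O(\log n)$ times from the trivial polynomial bound, and using (\ref{chain}), proves (\ref{smooth}). The same decomposition with $j=0$ shows that $\|Y_v-l/N\|_2=o(1)$ for $v\in L$.

{\em Step 2: a smooth interpolation.} On the square $[n^{1/20},KN]^2$ let
$$
\psi(k,l)=N^{-1}\log\left(k!\,l!\,i_{k,l}(G)/n^{k+l}\right).
$$
Then $\nabla_k\psi=\log\bar f$, and symmetrically for $\nabla_l\psi$. So the first differences of $\psi+kl/N^2$ are $o(1)$ in $L^2$, and its higher differences are $O(1)$. Deleting $v$ changes $\psi$ by $X_v/N$. So the Efron--Stein inequality, applied to the neighborhoods of the vertices of $L$, gives $\Var\nabla^j\psi=O(n/(dN)^2)=o(1/N)$. Moreover $\E\psi$ is symmetric in $k$ and $l$.

The supremum of a function on the square is at most a constant times the sum of the averages of its absolute differences of order at most two. Combining this with the Landau--Kolmogorov interpolation inequality, we find that almost surely the differences of orders $1$ to $100$ are uniformly $o(1)$ for $\psi+kl/N^2$, and uniformly $o(N^{-1/2})$ for its antisymmetric part. Glue local Lagrange interpolants with a smooth partition of unity. With $a=k/N$ and $b=l/N$, this gives
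\begin{equation} \label{interp}
i_{k,l}=\frac{n^{k+l}}{k!\,l!}\exp\{N(-ab+g_e(a,b)+g_o(a,b))\}.
\end{equation}
Here $g_e$ is symmetric, $g_o$ is antisymmetric, and their derivatives of orders $1$ to $50$ are $o(1)$ and $o(N^{-1/2})$ respectively. The rest of the argument is deterministic.

{\em Step 3: summation.} We have $i_{k+1,l-1}/i_{k,l}\geq cl/(2(k+1))$, and symmetrically. So for a small fixed $\eps$, the terms with $\min\{k,l\}\leq2\eps t$ make up a fraction $e^{-\Omega(t)}$ of $i_t$. For $k,l\geq\eps t/2$, the logarithm of (\ref{interp}) has $j$th derivative $O(t^{1-j})$ along the line $k+l=t$, for $1\leq j\leq50$. Its first derivative is therefore $O(\sqrt{\log t/t})$ wherever (\ref{interp}) is at least $t^{-100}$ times its maximum. By the Euler--Maclaurin formula, $i_t$ equals the integral of (\ref{interp}) along the line, up to a factor $1+O(t^{-3})$.

It now suffices to show that the logarithm of this integral has second derivative $-\Omega(1/t)$ in $t$. Write $a=s+m$ and $b=s-m$, where $s=t/(2N)$, and keep the range of $m$ fixed while differentiating. Passing to a subsequence, we may assume that $s\to s_0$.

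If $s_0<1$, the Hessian of the logarithm of (\ref{interp}) in $(k,l)$ is
$$
-\begin{pmatrix}1/k&1/N\\1/N&1/l\end{pmatrix}+o(1/t).
$$
As $\sqrt{kl}/N\leq s$, its eigenvalues are $-\Omega(1/t)$. Pr\'ekopa's theorem gives the result.

If $s_0\geq1$, then up to a factor that is log-linear in $s$ the integrand is $e^{N(\Phi+\Phi^o)}$. Here $\Phi$ is even in $m$ and converges, with its derivatives, to $-a\log a-b\log b-ab$. The function $\Phi^o$ is odd in $m$, and it and its derivatives are $o(N^{-1/2})$. Give $m$ the density proportional to the integrand. We must show that
\begin{equation} \label{need}
\limsup\ (\E\Phi_{ss}+N\Var\Phi_s)<0;
\end{equation}
the terms involving $\Phi^o$ contribute $o(1)$.

For $s_0>1$ the limit of $\Phi$ has exactly two maxima in $m$, at which $\log a-\log b=a-b\neq0$. The logarithmic mean exceeds the geometric mean, so $ab<1$, and the Hessian is negative definite there. Adding $\Phi^o$ moves the maxima by $o(N^{-1/2})$. Since $\Phi_s$ is even in $m$, Laplace's method shows that the expression in (\ref{need}) tends to $\Phi_{ss}+\Phi_{sm}^2/|\Phi_{mm}|<0$.

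For $s_0=1$ the unique maximum is at $m=0$, and we may restrict to $|m|\leq\delta$ for a small fixed $\delta$. Being even, $\Phi$ is a smooth function of $y=m^2$. Up to errors $O(\delta)+o(1)$ we have
$$
\Phi_{ss}=-4,\qquad\Phi_{sy}=1,\qquad\Phi_{yy}=-1/3 .
$$
The density of $y$ is proportional to $y^{-1/2}e^{N\Phi}\cosh\sqrt{\omega}$, where $\omega(y)=y\,(N\Phi^o/m)^2$ satisfies $\omega''=o(N)$. The function $\log\cosh\sqrt\omega$ is concave in $\omega$, with slope in $(0,1/2]$. So its second derivative in $y$ is at most $o(N)$. By Lemma \ref{lem-var}, the left side of (\ref{need}) is at most $-4+3\cdot1.22+O(\delta)<0$.
\end{proof}

For larger $t$ we use the {\em hard-core model}, in which an independent set $I$ has probability proportional to $\la^{|I|}$. We write $\la=e^h$ and $\pi=\la/(1+\la)$. Derivatives in $h$ of the logarithm of the partition function are the cumulants of $|I|$.

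\begin{lemma} \label{lem-criterion}
There is $\eps>0$ with the following property. Consider a graph with independence number $\alpha$, and let $m\leq\alpha$ and $\la_0\leq1$ satisfy $m\la_0\geq1/\eps$. Suppose that for all $\la\in[\la_0,m]$:
\begin{enumerate}
\item[(a)] the law of $|I|$ is within $\alpha^{-3}$ in total variation of a mixture, supported on $[0,\alpha]$, of translates of laws $\Bin(f,\pi)$ with $(1-\eps)m\leq f\leq m$;
\item[(b)] $\Var|I|\leq(1+\eps)\sigma^2$, where $\sigma^2=m\pi(1-\pi)$.
\end{enumerate}
Suppose also that (c) $\E(\alpha-|I|)\leq1+\eps$ when $\la=m$. Then the sequence is log-concave at every $t$ with $\E_{\la_0}|I|\leq t<\alpha$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eps\to0$. By (a) and (c), at $\la=m$ the variable $\alpha-|I|$ converges to a Poisson variable of mean $1$. That law is strictly log-concave, so we must have $\alpha-t\to\infty$.

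Choose $\la$ with $\E|I|=t$. Integrating (b) in $h$ gives $\alpha-t\leq2+2m/\la$, so $\sigma\to\infty$. By (b), the means of the binomial translates differ from $t$ by $o(\sigma)$ in mean square. So $(|I|-t)/\sigma$ is asymptotically standard normal. The characteristic function of the mixture is at most $e^{-\sigma^2\sin^2(\xi/2)}$ in modulus. By Fourier inversion and dominated convergence, $\sigma^3$ times the second difference of $\Pr(|I|=\cdot)$ at $t$ tends to a negative constant. Concavity at $t$ implies log-concavity at $t$, a contradiction.
\end{proof}

Part 2 of the theorem follows quickly. Let $m$ be the number of isolated vertices, so that almost surely $m\geq n$. A component with $s\geq2$ vertices contributes at most $4s^22^s\pi(1-\pi)$ to $\Var|I|$, and at most $s2^s/\la$ to $\E(\alpha-|I|)$. The expected number of such components is at most $2n(ed)^{s-1}$. Use Chebyshev's inequality for bounded $s$ and Markov's for the rest. If $d_0$ is small, we find that almost surely $\sum s^22^s\leq\eps n/4$, the sum being over these components. Now apply Lemma \ref{lem-criterion} with $\la_0=n^{-0.95}$, together with Lemma \ref{lem-small}.

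\medskip

Lemma \ref{lem-middle} holds for each fixed $K$, and hence for some $K$ tending slowly to infinity. So the next lemma completes the proof of part 1.

\begin{lemma} \label{lem-large}
Assume (\ref{sparse}), and let $K\to\infty$ with $K\leq d$. Almost surely the sequence is log-concave at every $t\geq KN$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem-criterion} with $m=n$ and $\la_0=K/(2d)$, noting that $\E_{\la_0}|I|\leq KN$. Throughout, $\la\geq\la_0$, so $x:=d\pi\to\infty$.

{\em Step 1: two phases.} Call $G$ {\em good} if every subset $B$ of a class with $|B|\leq5N$ has $|\Gamma(B)|=(1-e^{-|B|/N}\pm d^{-1/3})n$. By Hoeffding's inequality this fails with probability $n^{-\omega(1)}$. Suppose that $G$ is good. The sets $I$ with $I\cap R=B$ have total weight $\la^{|B|}(1+\la)^{n-|\Gamma(B)|}$. For a small fixed $\gamma>0$, each of the following families has total weight at most $(1+\la)^{n-\Omega(n)}$.
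\begin{itemize}
\item The sets with $\gamma N\leq|I\cap R|\leq5N$, or symmetrically. Indeed $\sum_{|B|\leq5N}\la^{|B|}\leq(d\la)^{5N}=(1+\la)^{o(n)}$.
\item The sets with at most $5N$ vertices in each class, by the same estimate.
\item The sets with more than $5N$ vertices in each class. A subset of a class of size $5N$ has at most $n/100$ non-neighbors. For $\la\geq1$ the weight is thus at most $e^{0.12n}\la^{n/50}$. For $\la\leq1$ it is at most $2(1+\la/10)^n(1+10\la)^{n/100}$, since $\la^{k+l}\leq(10\la)^k(\la/10)^l$ for $k\geq l$.
\end{itemize}
Conditioning on the smaller side of $I$ now gives (a).

Let $\theta=1/100$. Let $Z^+$ be the partition function of the sets with $|I\cap R|\leq\theta N$, and let $\alpha^+$ be their largest size. Define $Z^-$ and $\alpha^-$ symmetrically, and put $D(h)=\log(Z^+/Z^-)$. Up to an error $(1+\la)^{-\Omega(n)}$, the hard-core measure is the mixture of these two phases with weights $w^\pm$ proportional to $Z^\pm$. In particular $\alpha=\max\{\alpha^+,\alpha^-\}$, and up to a negligible error
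\begin{equation} \label{total}
\Var|I|=w^+\Var^+|I|+w^-\Var^-|I|+w^+w^-D'(h)^2 .
\end{equation}

{\em Step 2: swapping.} Let $H$ be obtained from $G$ by deleting a fixed subset of $R$. For $u\in R(H)$ put $X_u(h)=\log(Z^+(H)/Z^+(H-u))$. Then $\log Z^+(G)-n\log(1+\la)$ is a telescoping sum of $n$ such terms. Also $\E D=0$, so the Efron--Stein inequality gives $\E|D^{(j)}|^2\leq4n\,\E|X_u^{(j)}|^2$, with $H=G$.

Fix $j\leq3$. Take independent samples $I_1,\ldots,I_j$ from the $+$ phase of $H$, and $I_{j+1},\ldots,I_{2j}$ from that of $H-u$, and let $M$ be their union. With $\omega$ a primitive $j$th root of unity, the $j$th cumulant of $|I_1|$ is $j^{-1}\E(\sum_{i\leq j}\omega^i|I_i|)^j$. We divide the vertices into {\em blocks} in one of two ways, with all remaining vertices forming singleton blocks:
\begin{enumerate}
\item[(A)] the components of $H[M]$;
\item[(B)] the sets $A\cup\Gamma(A)$, where $A$ is a maximal $2$-linked subset of $M\cap R$.
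\end{enumerate}
(A set $A$ is {\em $2$-linked} if $A\cup\Gamma(A)$ is connected.) Let $C$ be the block of $u$ if $u\in M$, and let $C=\emptyset$ otherwise.

For good $G$, we have $|M\cap R|\leq\theta N$ except with probability $(1+\la)^{-\Omega(n)}$. On this event the joint law is invariant under permuting the $2j$ samples on any block other than $C$, and under permuting either group of $j$ samples on $C$. Independent cyclic shifts on the blocks remove all cross terms from the cumulant formula. The blocks other than $C$ then contribute equally to the two groups. So, up to an error $n^{-100}/(1+\la)$,
\begin{equation} \label{swap}
|X_u^{(j)}|=O(\langle|C|^j\rangle),
\end{equation}
where $\langle\cdot\rangle$ denotes the average over the samples. For $j\geq2$ we may omit the outcomes in which $|I_i\cap C|$ is constant within each group. Below, moments of $X_u$ are taken over good $G$. The remaining graphs add only $n^{-\omega(1)}$ to the Efron--Stein bounds.

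{\em Step 3: $\la\leq\la_1:=e^{d/1000}$.} Use (A). We have $|C|^6\leq\sum_T|T|^6$, summing over the subtrees $T$ of $H[M]$ that contain $u$ and have at most six other leaves. If $T$ has $s$ vertices in $R$, then it has at most $s+5$ in $L$, so $|T|\leq7s$. The expected number of subtrees of $H$ of a given order containing $u$ is at most $4^{|T|}d^{|T|-1}$. Assign each vertex of $T$ to one of the samples, giving sets $T_i$ with $s_i\leq\theta N$ vertices in $R$. Then
$$
\Pr(T_i\subseteq I_i)\leq\pi^{|T_i|}(1+\la)^{|T|}\Pr{}^+_{H-T}\big(I\cap\Gamma(T_i\cap R)=\emptyset\big).
$$
Average over the edges from $T\cap R$ to $L\setminus T$, which are independent of $H-T$. The last factor becomes the mean of $q^{s_i|I\cap L|}$. Given $I\cap R$, the variable $|I\cap L|$ is binomial with at least $0.9n$ trials, so this mean is at most $e^{-xs_i/2}$. Since $1+\la\leq2e^{x/500}$, we obtain
$$
\E\langle|C|^6\rangle\leq\frac1d\sum_{s\geq1}(7s)^7\big(24x(1+\la)^6\big)^{7s}e^{-xs/2}\leq\frac{e^{-x/3}}{d}=O(\sigma^2e^{-x/4}/n).
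$$
Hence $\Var^\pm|I|-\sigma^2$ and its derivative in $h$ have expected absolute value $O(\sigma^2e^{-x/4})$. Likewise $D'$ and $D''$ have expected absolute value $O(\sigma e^{-x/8})$ for $\la\leq n$. Both statements hold up to the negligible errors noted above. On a unit interval $\sup|f|\leq\int(|f|+|f'|)$, and the sum of $\max e^{-x/8}$ over unit intervals of $h$ covering our range is $o(1)$. So almost surely, uniformly for $\la_0\leq\la\leq\la_1$,
\begin{equation} \label{rangeA}
\Var^\pm|I|=(1+o(1))\sigma^2,\qquad\mbox{and}\qquad D'=o(\sigma)\ \mbox{ if also }\la\leq n .
\end{equation}

{\em Step 4: $\la\geq\la_1$.} Use (B) with $j=2$. Let $C=A\cup\Gamma(A)$, with $|A|=s\leq\theta N$ and $|\Gamma(A)|=r$. Counting spanning trees, the expected number of $2$-linked sets containing $u$ with these parameters is at most
\begin{equation} \label{count}
(4d)^{s+r}q^{s(n-r)}\leq(4ed)^{s+r}e^{-ds}.
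\end{equation}
We may replace each $I_i\cap C$ by a fixed largest independent subset of $C$ (avoiding $u$ if $i>2$). So a given quadruple of traces on $C$ has probability at most $\la^{-z}$, where $z$ is the total gain in size. The outcomes that contribute to (\ref{swap}) have $z\geq1$. They also have $z\geq r-4s$, because each vertex of $\Gamma(A)$ is missed by some sample. Therefore both $\la|X_u''|$ and $\la|X_u''|^2$ are at most a constant times
$$
\sum_A(s+r)^4\,16^{s+r}\,\la_1^{-\max\{0,r-5s\}},
$$
up to negligible errors. This sum does not depend on $\la$, and by (\ref{count}) its mean is at most $d^{O(1)}e^{-d}$. So almost surely $\Var^\pm|I|=(1+o(1))\sigma^2$ for all $\la\geq\la_1$ as well. Integrating in $h$ gives $\alpha^\pm-\E^\pm|I|=1+o(1)$ at $\la=n$. Putting $\nu^2=ne^{-d}$, we also get
\begin{equation} \label{D2}
\|D''\|_2\leq d^{O(1)}\nu\la^{-1/2}+n^{-40}.
\end{equation}

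{\em Step 5: comparing the phases.} The largest sets of the $+$ phase correspond to the maximizers $B\subseteq R$ of the supermodular function $|B|-|\Gamma(B)|$, subject to $|B|\leq\theta N$. Let $\beta^+$ be the logarithm of their number, and define $\beta^-$ symmetrically. For good $G$ all maximizers have size at most $\theta N/2$. So there is a largest one $B^*$, and by supermodularity it also contains every maximizer for $G-u$.

Deleting $u$ thus has no effect unless $u\in B^*$. In that case it affects only the $2$-linked component $A$ of $u$ in $B^*$, which has $|\Gamma(A)|\leq|A|$. It changes $\alpha^+$ by at most $1$, and $\beta^+$ by at most $|A|\log2$. If $A=\{u\}$, then either $u$ is isolated and only $\alpha^+$ changes, or $u$ has degree one and only $\beta^+$ changes. By (\ref{count}), the cases with $|A|\geq2$ contribute $d^{O(1)}e^{-2d}$ to the second moments. Let $\Delta=\alpha^+-\alpha^-$, and let $m_L,m_R$ count the isolated vertices in $L,R$. The Efron--Stein inequality gives
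$$
\Delta=m_R-m_L+o_P(\nu)+o_P(1),\qquad\beta^+-\beta^-=O_P(\sqrt d\,\nu)+o_P(1),
$$
where $O_P$ and $o_P$ denote bounds in probability. Now
$$
D(h)=h\Delta+\beta^+-\beta^-+\int_h^\infty(h'-h)D''(h')\,dh' .
$$
Use (\ref{D2}) for $\la\leq n^3$, and $|D''|=O(n/\la)$ beyond. Uniformly for $\la_1\leq\la\leq n$ we obtain
\begin{equation} \label{D}
D=h\Delta+O_P(\sqrt d\,\nu)+o_P(1),\qquad D'=\Delta+o_P(\nu)+o_P(1).
\end{equation}

We may assume that $\nu$ is bounded or tends to infinity. In the second case $\Delta/\nu$ has a non-degenerate normal limit. To see this, generate $G$ from a Poisson number of uniform pairs. Resampling that number for the right endpoints alone makes $m_L$ and $m_R$ independent $\Bin(n,q^n)$ variables, and changes $m_R$ by $O_P(\sqrt{nd}\,e^{-d})=o_P(\nu)$.

In (\ref{D}) we have $h\geq d/1000$. So in both cases, almost surely one of the following holds throughout $\la_1\leq\la\leq n$:
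\begin{itemize}
\item $\Delta=0$ and $D'=o(1)$; or
\item $|\Delta|\geq1$, $D/\Delta\geq h/2$ and $|D'|\leq2|\Delta|$.
\end{itemize}
Either way $w^+w^-D'^2=o(1)$, which with (\ref{total}) and (\ref{rangeA}) gives (b). Also, at $\la=n$ the phase with the smaller $\alpha^\pm$ contributes $o(1)$ to $\E(\alpha-|I|)$. (If $\la_1>n$, then $\nu=o(1)$ and almost surely $\Delta=0$.) This gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm-no}} \label{sec-no}

Now let $np\to d\in(e,\infty)$. Repeatedly delete from $G$ a vertex of degree at most one, together with its neighbor if it has one. What remains does not depend on the order of the deletions. It is the {\em Karp--Sipser core}, with vertex set $U=U_L\cup U_R$. The following facts go back to \cite{KS}; for the bipartite graph see \cite{parity}.

\begin{itemize}
\item Almost surely $|U_L|$ and $|U_R|$ are $(c+o(1))n$, with $c>0$. On each side the degree distribution of the core converges to that of a Poisson variable with some mean $z>0$, conditioned to be at least $2$.
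\item Given its vertex set and degrees, the core is a uniform bipartite graph.
\item For each $\eps>0$ there is $r$ such that the set $U'$ surviving $r$ parallel rounds of deletions almost surely has $|U'\setminus U|\leq\eps n$.
\end{itemize}

Since we allow $np$ to vary, we recall the reason. After $r$ rounds the graph is uniform given its degrees, and their distribution can be read off from the Poisson tree. As $r\to\infty$ it tends to the stated one. Here $z=d(\gamma^*-\gamma_*)$, where $\gamma_*<\gamma^*$ are the extreme fixed points of $\gamma\mapsto e^{-de^{-d\gamma}}$. For large $r$, each further leaf removal creates on average about $z^2e^z/(e^z-1)^2<1$ new leaves. So the process stops after a small linear number of further steps.

\begin{lemma} \label{lem-rigid}
Almost surely $\alpha(G[U])=|U|/2+o(n)$. For each $\eps>0$ there is $\delta>0$ such that almost surely, for every independent set $I$ of $G$ with $|I|\geq\alpha(G)-\delta n$, the set $I\cap U$ differs from $U_L$ or from $U_R$ in at most $\eps n$ vertices.
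\end{lemma}

\begin{proof}
We use \cite[Theorem 2]{BLS}. It says that if graphs converge locally to a unimodular Galton--Watson tree with degree generating function $\phi$, then their matching ratio tends to $(1-\max_{[0,1]}F)/2$, where
$$
F(x)=x\phi'(1-x)+\phi(1-x)+\phi(1-g(x))-1,\qquad g(x)=\phi'(1-x)/\phi'(1).
$$
For bipartite graphs, K\"onig's theorem then gives independence ratio $(1+\max F)/2$.

For the core, $g(x)=(e^{z(1-x)}-1)/(e^z-1)$ and $F(0)=F(1)=0$. Also $F'(x)=\phi''(1-x)(g(g(x))-x)$. The derivative of $g\circ g$ is strictly log-concave, and equals $z^2e^z/(e^z-1)^2<1$ at the fixed points $0$ and $1$. So $F'$ is first negative and then positive, and $F(x)\leq-c'x^2(1-x)^2$ for some $c'>0$. This proves the first assertion.

Fix $j$, and let $V_j$ be the set of core vertices of degree $j$. Delete each of them with a small probability $\eta$. The local limit is again a unimodular Galton--Watson tree, and $F$ changes by $O(\eta)$ in $C^1$. The new $\phi$ has $\phi(0)=O(\eta^2)$ and $\phi'(0)=O(\eta)$, so the new $F$ is $O(\eta^2)$ at $0$ and at $1$. Hence its maximum is $O(\eta^2)$. If $I\subseteq U$ is independent and $|I|\geq|U|/2-o(n)$, it follows that
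$$
|U|/2-\eta|I\cap V_j|\leq(|U|-\eta|V_j|)/2+O(\eta^2n)+o(n).
$$
Letting $\eta\to0$ gives $|I\cap V_j|\geq|V_j|/2-o(n)$ for each $j$. So the degrees in $I$ sum to at least $m-o(n)$, where $m$ is the number of edges of the core. Thus $A=I\cap U_L$ and $T=U_R\setminus I$ satisfy $\Gamma(A)\subseteq T$ in the core, and both have degree sum $xm+o(n)$ for some $x$.

Suppose that $x$ is bounded away from $0$ and $1$, and let $\mathsf H$ be the entropy function. All degrees are at least $2$, and linearly many are larger. So the number of choices for $A$, and likewise for $T$, is at most
$$
e^{m\mathsf H(x)/2+o(n)}\prod_v\left(x^{\deg v/2}+(1-x)^{\deg v/2}\right)\leq e^{m\mathsf H(x)/2-\Omega(n)}.
$$
In the configuration model, which is simple with probability bounded below, $\Gamma(A)\subseteq T$ has probability $e^{-m\mathsf H(x)+o(n)}$. So almost surely no such pair exists, and $I$ is within $o(n)$ of $U_L$ or $U_R$.

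Finally, every independent set of the core extends by $\alpha(G-U)$ further vertices, namely the low-degree vertices chosen during the deletions. So $|I|\geq\alpha(G)-\delta n$ implies $|I\cap U|\geq|U|/2-\delta n$.
\end{proof}

Choose $c_0>0$ so that almost surely each of the following numbers at least $c_0n$: the vertices of $U_L$; those of $U_R$; the isolated vertices; the isolated edges; and the components that are three-vertex paths centered in $R$. Take $\eps=c_0^2/100$, and $\delta\leq\eps$ from Lemma \ref{lem-rigid}. Write $\alpha=\alpha(G)$, and call $I$ {\em large} if $|I|\geq\alpha-\delta n$.

Call $I$ {\em positive} if $|I\cap U_R|\leq c_0n/2$, and {\em negative} if $|I\cap U_L|\leq c_0n/2$. Each large set is of exactly one kind, and adding a vertex to it does not change its kind. Both kinds contain sets of size $\alpha-o(n)$. Define $i_t^\pm$ and $Z^\pm(h)$ accordingly, and put
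$$
D_t=\log(i_t^+/i_t^-),\qquad D(h)=\log(Z^+(h)/Z^-(h)).
$$
Let $h_1=4/\delta$, and let $h_2>h_1$ be a constant chosen below. There are at most $4^n$ independent sets, and linearly many isolated vertices. So there is $\delta'\in(0,\delta/2)$ such that, in each phase and for $h\in\{h_1,h_2\}$, the size $|I|$ lies in
$$
{\cal T}=[\alpha-\delta n,\ \alpha-\delta'n]
$$
with probability $1-e^{-\Omega(n)}$.

We claim that $D(h)=O_P(\sqrt n)$ for these $h$. Put
$$
\tilde Z^+=\sum_I\la^{|I|}\exp\left\{-\frac8{c_0}\max\{0,\ |I\cap U'\cap R|-c_0n/2\}\right\},
$$
and define $\tilde Z^-$ symmetrically. By Lemma \ref{lem-rigid}, almost surely $\tilde Z^\pm=(1+o(1))Z^\pm$. Changing one edge alters $\log\tilde Z^\pm$ by at most a constant times the number of vertices within distance $2r$ of its ends. So the Efron--Stein inequality gives $\Var\log\tilde Z^\pm=O(n)$. The two means agree by symmetry, and the claim follows.

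\medskip

We now perturb $G$ so as to force the phases to cross. Let $W_1$ consist of the vertices of $L\setminus U$ that have exactly one neighbor outside $U$, that neighbor being a leaf. Let $W_2$ consist of the vertices of $R\setminus U$ that have exactly two neighbors outside $U$, both leaves. Put ${\cal P}_1=W_1\times U_R$ and ${\cal P}_2=W_2\times U_L$. Changing the edges in these sets alters none of $U$, $W_1$, $W_2$. So, given the rest of the graph, these edges are present independently with probability $p$.

Let $K$ be a large constant, and let $A$ be a constant chosen below. Add to $G$ first $\lceil A\sqrt n\rceil$ uniform pairs from ${\cal P}_2$, and then $j\leq2K\sqrt n$ uniform pairs from ${\cal P}_1$, one at a time. Call the result $G_j$. Almost surely all the added edges are new. We have thus shifted two binomial edge counts by a bounded number of standard deviations, and given these counts the edges are uniform. So an event of probability $o(1)$ for $G$ has probability $o(1)$ for $G_j$, uniformly in $j$.

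Independent sets of $G_j$ are independent in $G$. Conversely, replacing vertices of $W_1\cup W_2$ by their leaves turns an independent set of $G$ into one of $G_j$ that is no smaller and has the same trace on $U$. So the above statements about $\alpha$, the two kinds of sets and ${\cal T}$ hold at every stage.

Adding a pair $(w,v)$ changes $D_t$ or $D(h)$ by $\log(1-P^+)-\log(1-P^-)$. Here $P^\pm$ is the probability that $w,v\in I$ in the corresponding phase, at size $t\in\cal T$ or at $h\in\{h_1,h_2\}$. Exchanging $w$ with one of its leaves shows that $P^\pm\leq1/2$. Put $c_1=c_0/20$.

For a uniform pair in ${\cal P}_1$, the mean of $P^+$ is at most $\eps/c_0+o(1)$. A large set meets all but $\delta n$ of the isolated edges, of which at least $c_0n/2$ remain, and it is equally likely to use either end. So $\E^-|I\cap W_1|\geq c_0n/5$, and the mean of $P^-$ is at least $c_0/10-o(1)$. Hence
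\begin{equation} \label{drift}
\mbox{a step in ${\cal P}_1$ changes $D_t$ and $D(h)$ by at most $1$, and by at least $c_1$ on average.}
\end{equation}

For a pair in ${\cal P}_2$ we have $P^\pm\leq\eta(h)\Pr^\pm(v\in I)$, where $\eta(h)=\la/(\la+(1+\la)^2)$. Equality holds when $w$ is the center of an isolated path. So the mean of $P^+$ is at least $c_0\eta/4$, and that of $P^-$ is at most $(\eps/c_0+o(1))\eta$. Such a step therefore changes $D(h)$ by at most $2\eta(h)$ in absolute value, and decreases it by at least $c_1\eta(h)$ on average.

Choose $h_2$ with $\eta(h_2)\leq c_1^2\eta(h_1)/40$, and put $A=4K/(c_1\eta(h_1))$. There is a constant $C$, independent of $K$, such that with probability at least $0.9$ we start with $|D(h_1)|,|D(h_2)|\leq C\sqrt n$. By Azuma's inequality, with probability at least $0.8$ we then have
$$
D(h_1)\leq(C-3K+2K)\sqrt n,\qquad D(h_2)\geq(-C-c_1K/4+c_1K/2)\sqrt n
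$$
in every $G_j$ with $K\sqrt n\leq j\leq2K\sqrt n$. If $K$ is large, it follows that in each of these graphs $D_t$ takes both signs on $\cal T$.

\medskip

We next show that log-concavity forces this crossing to be slow. Let $F$ be the number of free vertices of a uniform independent set of size $t\in\cal T$ in $G_j$, and let $e(F)$ be the number of edges that they span. Then
$$
(t+1)i_{t+1}=i_t\,\E F,\qquad(t+1)(t+2)i_{t+2}=i_t\,\E(F^2-F-2e(F)).
$$
Almost surely $G_j$ has at most $2dn$ edges. If its sequence is log-concave, then
$$
\Var F\leq\E F+2\E e(F)+\frac{(\E F)^2}{t+1}=O(n)
$$
and
$$
\E F\geq(t+1)(i_\alpha/i_t)^{1/(\alpha-t)}\geq4^{-1/\delta'}n/2 .
$$
Let $w_t=i_t^+/i_t$. Adding a vertex preserves the kind of a large set, so $w_{t+1}=\E(F{\bf1}_{\rm positive})/\E F$. Therefore
$$
|w_{t+1}-w_t|\leq\sqrt{\Var F}/\E F=O(n^{-1/2}).
$$
So if $D_t$ changes sign on $\cal T$, then $|D_t|\leq1$ for at least $c_2\sqrt n$ values of $t\in\cal T$, where $c_2>0$ does not depend on $K$.

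Suppose, for a contradiction, that along some subsequence $G$ almost surely has a log-concave sequence. Then so does each $G_j$. Restrict to those $G$ with the almost sure properties listed above, and count the pairs $(t,j)$ with $t\in\cal T$ and $|D_t(G_j)|\leq1$. By the last paragraph, their expected number is at least $c_2Kn/2$. On the other hand, fix $t$. By (\ref{drift}) and Azuma's inequality, applied from the time of the first visit, the expected number of visits of $D_t(G_j)$ to $[-1,1]$ is bounded in terms of $c_1$ alone. So the expected number of pairs is $O(n)$, with a constant independent of $K$. For large $K$ this is a contradiction, and Theorem \ref{thm-no} follows.

\end{document}
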